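\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Optimal Berry--Esseen bounds for the differential equation method, with applications to cores and giant components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider processes that follow an ordinary differential equation in the sense of Kurtz and Wormald, stopped when they cross a smooth hypersurface. If the first three conditional moments of the steps follow smooth trends and the noise is non-degenerate at the crossing point, we prove a Berry--Esseen bound of order $n^{-1/2}$ for the final state, uniformly over convex sets. The process need not be Markovian. We deduce that $n^{-1/2}$ is the exact rate in the central limit theorems for the $k$-core of a sparse random graph, and for the giant component of a random graph with given bounded degrees. We also remove the logarithmic loss from the Gaussian approximation of density dependent Markov processes at a fixed time.
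\end{abstract}

\noindent{\bf Keywords.} Differential equation method, Berry--Esseen bounds, martingales, random graphs, $k$-core, giant component

\medskip
\noindent{\bf Mathematics Subject Classification (2020):} 60F05, 60G42, 05C80, 60J27

\section{Introduction}

The differential equation method approximates a random process made of many small steps by the solution of an ordinary differential equation. It was developed by Kurtz \cite{K70} for Markov jump processes and by Wormald \cite{W95} without the Markov property. It is a standard tool in the study of random graphs, randomized algorithms and epidemics.

The framework is the following. For each $n$, let $(X_i)_{i\ge0}$ be an $\R^D$-valued process adapted to a filtration $(\F_i)_{i\geq 0}$. The conditional mean of $\Delta X_i=X_{i+1}-X_i$ is close to $b(X_i/n)$, for some vector field $b$. The process runs until the time
\begin{equation}\label{tau}
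\tau=\inf\{i\ge0:\ \ell(X_i/n)\le0\},
\end{equation}
where $\ell$ is a smooth function, and one observes $f(X_\tau/n)\in\R^d$. For example, $X_i$ may describe a graph from which vertices of small degree are being removed, and $\tau$ is then the time at which none is left. Deterministic times are covered by making $i$ one of the coordinates.

The fluctuations of $f(X_\tau/n)$ are Gaussian under mild conditions. This was shown by Kurtz \cite{K71}, see also \cite[Chapter 11]{EK}, and in Wormald's setting by Seierstad \cite{S09}. For the giant component of the Erd\H{o}s--R\'enyi graph, asymptotic normality goes back to Stepanov \cite{St70} and Pittel \cite{P90}. For prescribed degrees it is due to Riordan \cite{R12}, Barbour and R\"ollin \cite{BR19} and Janson \cite{J20}. Pittel, Spencer and Wormald \cite{PSW} found the size of the $k$-core, Janson and Luczak \cite{JL08} proved its asymptotic normality, and Coja-Oghlan, Cooley, Kang and Skubch \cite{CCKS} proved a local limit theorem.

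Less is known about rates. For density dependent Markov processes, the strong approximation of Kurtz \cite{K78} has an error of order $(\log n)/\sqrt n$. Dembo and Montanari \cite{DM08} obtained polynomial rates for a peeling process on hypergraphs. General martingale bounds do not give $n^{-1/2}$ here, for two reasons. First, the normalized sum of the conditional variances fluctuates at order $n^{-1/2}$, and bounds in terms of these fluctuations give at best $n^{-1/4}$; see Mourrat \cite{M13}. Secondly, Bolthausen \cite{B82} showed that a factor $\log n$ can be lost even for bounded steps with constant conditional variance. The logarithm disappears when the conditional second and third moments approach constants fast enough (Bolthausen \cite{B82}, Renz \cite{Re96}), and Dedecker, Fan, Hu and Merlev\`ede \cite{DFHM} removed it for the elephant random walk, whose normalized conditional third moments tend to zero. In the present setting these moments depend on the state at leading order, and the number of steps is random.

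In this paper we prove the rate $n^{-1/2}$ for the differential equation method, over all convex sets. To our knowledge this rate was not known in this generality, nor for the $k$-core or for giant components with prescribed degrees. The proof uses Lindeberg's telescoping sum and Bolthausen's bootstrap, in the form of \cite{GH00,DFHM}, with two changes. The smoothing covariance is the covariance still to come, \emph{predicted from the current state}; predicted variances also appear in Rinott and Rotar \cite{RR99}. The test function also carries an Edgeworth term proportional to the predicted remaining time. This term cancels the third order error near the stopping surface, which is where the logarithm would arise.

Throughout, $C$ denotes a positive constant which may change from line to line and does not depend on $n$. We write $u\ll v$ or $u=O(v)$ for $|u|\le Cv$, and $u\asymp v$ if $u\ll v\ll u$. We put $\E_i=\E[\,\cdot\,|\F_i]$. The symbol $\N_\Sigma$ stands for a centered Gaussian vector with covariance $\Sigma$, independent of everything else, and $\Phi$ is the standard normal distribution function. Tensors carry the Euclidean norm, and a dot denotes full contraction. Finally,
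\[
\mathbf C(Y,\Sigma)=\sup_{B\ \mathrm{convex}}\big|\PP(Y\in B)-\PP(\N_\Sigma\in B)\big|,\qquad
\mathbf K(Y)=\sup_{y\in\R}|\PP(Y\le y)-\Phi(y)| .
\]

\section{Normal approximations}

Let $\mathcal O\subset\R^D$ be open. Let $b,b_2,b_3$ be $C^3$ functions on $\mathcal O$ whose values are tensors of order $1,2,3$ over $\R^D$, and let $\ell:\R^D\to\R$ and $f:\R^D\to\R^d$ be $C^3$. Denote by $\phi_t$ the flow of $b$, fix $z_0\in\mathcal O$ and put $z(t)=\phi_t(z_0)$. These data do not depend on $n$.

\begin{description}
\item[(A1)] There is $T>0$ such that $z$ is defined on $[0,T]$, $\ell(z(t))>0$ for $t<T$, $\ell(z(T))=0$ and $(\nabla\ell\cdot b)(z(T))<0$.
\item[(A2)] There are a constant $L$ and a stopping time $\varsigma$ such that, on the event $\{i<\tau\wedge\varsigma,\ X_i/n\in\mathcal O\}$ and with $y=X_i/n$,
\begin{gather*}
|\E_i\Delta X_i-b(y)|\le \frac Ln,\qquad |\E_i(\Delta X_i)^{\otimes2}-b_2(y)|\le \frac L{\sqrt n},\\
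|\E_i(\Delta X_i)^{\otimes3}-b_3(y)|\le \frac L{\log n},\qquad \E_i|\Delta X_i|^4\le L .
\end{gather*}
\end{description}
The time $\varsigma$ allows the trends to fail on a rare event; often $\varsigma=\infty$. For $y$ near the curve $z([0,T])$, let $\theta(y)$ be the signed time that the flow from $y$ needs to reach $\{\ell=0\}$, and set
\[
g(y)=f(\phi_{\theta(y)}(y)),\qquad Q=Dg\,b_2\,Dg^{\mathsf T},\qquad V(y)=\int_0^{\theta(y)}Q(\phi_t(y))\,dt .
\]
\begin{description}
\item[(A3)] $Q(z(t))$ is positive semidefinite for $t<T$ and positive definite for $t=T$.
\end{description}
At the point $z(T)$ we have
\begin{equation}\label{Dg}
Dg\,v=Df\,v-\frac{\nabla\ell\cdot v}{\nabla\ell\cdot b}\,Df\,b ,\qquad v\in\R^D,
\end{equation}
so the last condition can be checked without solving the differential equation.

\subsection{Deterministic initial state}

On $\{\tau=\infty\}$ we give $X_\tau$ an arbitrary value.

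\begin{theorem}\label{thm1}
Assume {\rm(A1)--(A3)}. There is $\epsilon>0$ such that, uniformly over deterministic initial states $X_0=nx$ with $|x-z_0|\le\epsilon$,
\[
\mathbf C\Big(\sqrt n\,\big(f(X_\tau/n)-g(x)\big),\ V(x)\Big)\ll \frac1{\sqrt n}+\PP(\varsigma<\tau).
\]
\end{theorem}

\begin{Rem}
The rate is optimal whenever a coordinate of $nf(X_\tau/n)$ is integer valued, because its distribution function is then constant on intervals of length one. The third moment condition in {\rm(A2)} cannot be dropped. Indeed, Bolthausen's example {\rm\cite{B82}}, with time as a second coordinate, satisfies all the other conditions and attains $(\log n)/\sqrt n$.
\end{Rem}

\subsection{Random initial state}

A random initial state only needs to be close to Gaussian for smooth test functions. Its covariance may be singular.

\begin{theorem}\label{thm2}
Assume {\rm(A1)--(A3)}. Let $|x_n-z_0|\le\epsilon/2$ and $W_n=\sqrt n(X_0/n-x_n)$. Suppose that $\E|W_n|^2\le L$ and that, for some covariance matrix $\Gamma_n$,
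\begin{equation}\label{smooth}
|\E h(W_n)-\E h(\N_{\Gamma_n})|\le L/\sqrt n
\end{equation}
for every $h$ whose derivatives of orders $1,2,3$ are bounded by $1$. Then, with $\Sigma_n=V(x_n)+Dg(x_n)\Gamma_nDg(x_n)^{\mathsf T}$,
\[
\mathbf C\Big(\sqrt n\,\big(f(X_\tau/n)-g(x_n)\big),\ \Sigma_n\Big)\ll \frac1{\sqrt n}+\PP(\varsigma<\tau).
\]
\end{theorem}

\section{Applications}

\subsection{The $k$-core}

The $k$-core of a graph is its largest subgraph of minimum degree at least $k$. Let $\psi_j(\lambda)$ be the probability that a Poisson variable with mean $\lambda$ is at least $j$, and put $c_k=\inf_{\lambda>0}\lambda/\psi_{k-1}(\lambda)$. For $c>c_k$, let $\lambda_*$ be the largest root of $\lambda=c\,\psi_{k-1}(\lambda)$.

\begin{theorem}\label{thmcore}
Let $k\ge2$ and $c>c_k$. Consider $G(n,c/n)$, or $G(n,m)$ with $m=cn/2+O(1)$. Let $Y_n$ be the number of vertices of the $k$-core and $\mu=\psi_k(\lambda_*)$, or let $Y_n$ be its number of edges and $\mu=\lambda_*\psi_{k-1}(\lambda_*)/2$. In each case there is $\sigma>0$ such that
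\[
\mathbf K\Big(\frac{Y_n-n\mu}{\sigma\sqrt n}\Big)\asymp\frac1{\sqrt n}.
\]
\end{theorem}

The constants $\sigma^2$ are necessarily the limiting variances of \cite{JL08}.

\subsection{The giant component}

\begin{theorem}\label{thmgiant}
Let $Y_n$ be the order of the largest component in one of the following models.
\begin{description}
\item[{[i]}] $G(n,c/n)$ with $c>1$.
\item[{[ii]}] The uniform simple graph with a given degree sequence, having $np_j+O(1)$ vertices of degree $j$ for $1\le j\le J$ and no others. Here $J$ is fixed, $p_1>0$ and $\sum_j j(j-2)p_j>0$.
\end{description}
Then there are $\mu,\sigma>0$ such that $\mathbf K\big((Y_n-n\mu)/(\sigma\sqrt n)\big)\asymp n^{-1/2}$.
\end{theorem}

\subsection{Density dependent Markov processes}

Let $Z_n$ be a Markov process on $\mathbf Z^d$ which jumps by $v$ at rate $n\beta_v(Z_n/n)$, where $v$ ranges over a finite set. Let $z$ solve $z'=\sum_v v\beta_v(z)$ on $[0,T]$, and suppose that $Z_n(0)=nz(0)+O(1)$ is deterministic.

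\begin{theorem}\label{thmkurtz}
Assume that the rates $\beta_v\geq0$ are $C^3$ near $z([0,T])$ and that the vectors $v$ with $\beta_v(z(T))>0$ span $\R^d$. Then, with $\Sigma$ the covariance in Kurtz's central limit theorem,
\[
\mathbf C\Big(\frac{Z_n(T)-nz(T)}{\sqrt n},\ \Sigma\Big)\asymp\frac1{\sqrt n}.
\]
\end{theorem}

\begin{Rem}
Our results do not cover critical windows, where the crossing in {\rm(A1)} is tangential. Nor do they give the rate for the joint law of the vertex and edge counts of the core, since $Q(z(T))$ has rank one for that pair.
\end{Rem}

In the three theorems of this section the variables are integer valued, so only the upper bounds need a proof. We may always assume that $n$ is large.

\section{Preliminary considerations and lemmas}

\subsection{The flow}

By (A1) and the implicit function theorem, $\theta$ and $g$ are $C^3$ and $V$ is $C^2$ on a neighbourhood $\mathcal U\subset\mathcal O$ of $z([0,T])$, on which $\theta$ has the same sign as $\ell$. Differentiating along the flow gives
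\begin{equation}\label{transport}
\nabla\theta\cdot b=-1,\qquad Dg\,b=0,\qquad DV\,b=-Q .
\end{equation}
The matrix $V(y)/\theta(y)=\int_0^1Q(\phi_{s\theta(y)}(y))\,ds$ is continuous in $y$. By (A3) it is positive definite on $z([0,T])$. After shrinking $\mathcal U$, we therefore have
\begin{equation}\label{elliptic}
C^{-1}\theta I\preceq V\preceq C\theta I\qquad\text{on }\mathcal U\cap\{\theta\ge0\}.
\end{equation}
Fix a smooth function $\chi$ with values in $[0,1]$ and compact support in $\mathcal U$, equal to $1$ on an open neighbourhood $\mathcal V$ of $z([0,T])$. Choose $\epsilon,\eta>0$ such that the curves $\phi_t(x)$, $0\le t\le\theta(x)+\eta$, stay in a fixed compact subset of $\mathcal V$ for $|x-z_0|\le\epsilon$. We also require $\theta(x)\ge T/2$ for these $x$.

\begin{lemma}\label{fluid}
Let $X_0=nx$ with $|x-z_0|\le\epsilon$. Outside an event of probability at most $Cn^{-1/2}+\PP(\varsigma<\tau)$, we have $\tau\le\varsigma$, $\tau<\infty$ and
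\[
|\tau/n-\theta(x)|+\max_{i\le\tau}|X_i/n-\phi_{i/n}(x)|\ll n^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the minimum of $\tau$, $\varsigma$, $\lfloor n(\theta(x)+\eta)\rfloor$ and the exit time of $X_i/n$ from $\mathcal V$. By Doob's inequality, the martingale part of $X$ stays below $n^{3/4}$ in norm up to time $\sigma$, except with probability $O(n^{-1/2})$. Gronwall's lemma then gives $|X_i/n-\phi_{i/n}(x)|\ll n^{-1/4}$ for $i\le\sigma$. Thus there is no exit from $\mathcal V$, and $\theta(X_i/n)=\theta(x)-i/n+O(n^{-1/4})$. Since $\theta$ has the sign of $\ell$, the lemma follows.
\end{proof}

\subsection{A martingale bound}

For $L\ge1$, consider the convex cone
\[
\mathcal K=\{(A,R):\ R\ge0,\ A\text{ a symmetric $d\times d$ matrix},\ L^{-1}RI\preceq A\preceq LRI\},
\]
and put
\[
\omega(\rho)=\rho^{-1/2}+(\rho/n)^{1/2}+(\log n)^{-1}.
\]
The main property of $\omega$ is that
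\begin{equation}\label{dyadic}
\sum_{r\in\mathcal D}\omega(r)\ll1,\qquad\text{where }\mathcal D=\{1,2,4,\dots\}\cap[1,4Ln].
\end{equation}
In the next statement, $A_i$ plays the role of the covariance still to come and $R_i$ that of the remaining time.

\begin{proposition}\label{prop}
Let $(M_i,A_i,R_i)$ be an adapted process with $M_i\in\R^d$, $(A_i,R_i)\in\mathcal K$ and $R_i\le Ln$. Suppose that $M_0=0$ and that $(A_0,R_0)$ is deterministic with $R_0\ge n/L$. Let $\tau$ be a stopping time and $\kappa$ a deterministic tensor of order $3$ with $|\kappa|\le L$. Put $\rho_i=1+R_i$, and assume that on $\{i<\tau\}$
\begin{align}
&\E_i\big(|\Delta M_i|+|\Delta A_i|+|\Delta R_i|\big)^4\le L,\qquad \E_i(\tau-i)\le L\rho_i,\label{B0}\\
&|\E_i\Delta M_i|\le L\omega(\rho_i)\rho_i^{-1},\label{B1}\\
&\big|\E_i\big[(\Delta M_i)^{\otimes2}+\Delta A_i\big]\big|\le L\omega(\rho_i)\rho_i^{-1/2},\label{B2}\\
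&\big|\E_i\big[\tfrac16(\Delta M_i)^{\otimes3}+\tfrac12\Delta M_i\otimes\Delta A_i+\kappa\,\Delta R_i\big]\big|\le L\omega(\rho_i).\label{B3}
\end{align}
Then $\mathbf C(M_\tau,A_0)\ll n^{-1/2}+\PP(R_\tau\neq0)$, with a constant depending only on $L$ and $d$.
\end{proposition}

The proof involves a parameter $\beta\ge1$, to be chosen at the end. \emph{In the rest of this section and in the next one, implied constants do not depend on $\beta$ or on the convex set $B$.} Put
\[
\delta=\mathbf C(M_\tau,A_0),\qquad \delta_\beta=\mathbf C(M_\tau+\N_{\beta I},A_0+\beta I).
\]
For a convex set $B$ and $y>0$, the sets $B^y=\{x:\dist(x,B)\le y\}$ and $B^{-y}=\{x:\dist(x,B^c)>y\}$ are convex. Their difference is $\{x:\dist(x,\partial B)\le y\}$. Its standard Gaussian measure is at most $C_d\,y$; see \cite[Section 3]{BR76} or \cite{Ba93}. Since $A_0\succeq nL^{-2}I$, we obtain
\begin{equation}\label{shell}
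\PP(\dist(\N_{A_0},\partial B)\le y)\ll \frac y{\sqrt n},\qquad
\PP(\dist(M_\tau,\partial B)\le y)\ll\delta+\frac y{\sqrt n}.
\end{equation}
The following smoothing inequality is classical; compare \cite[Section 11]{BR76}.

\begin{lemma}\label{smoothing}
We have $\delta\le2\delta_\beta+C\sqrt{\beta/n}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $M_\tau$ minus that of $\N_{A_0}$. Choose $y\asymp\sqrt\beta$ with $\PP(|\N_{\beta I}|\le y)=3/4$. For $|v|\le y$ we have $B\subset B^y-v\subset B^{2y}$, hence $\nu(B^y-v)\ge\nu(B)-Cy/\sqrt n$. For every $v$ we have $\nu(B^y-v)\ge-\delta$. Averaging over $v=\N_{\beta I}$ gives $\delta_\beta\ge\frac34\nu(B)-\frac14\delta-Cy/\sqrt n$. The set $B^{-y}$ gives the same inequality with $-\nu(B)$ in place of $\nu(B)$. Take the supremum over $B$.
\end{proof}

Now fix a convex set $B$ with nonempty boundary. For $x\in\R^d$ and $(A,R)\in\mathcal K$, define
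\[
u(x,A)=\PP(x+\N_{A+\beta I}\in B),\qquad U(x,A,R)=u(x,A)+R\,\kappa\cdot\nabla^3u(x,A),
\]
where $\nabla$ acts on $x$. Define also the weight
\[
w(x,t)=\big(1+\dist(x,\partial B)/\sqrt t\,\big)^{-2}.
\]
With $t=R+\beta$, the eigenvalues of $A+\beta I$ lie in $[t/L,Lt]$. Integrating $\mathbf 1_B(\cdot)-\mathbf 1_B(x)$ against the Gaussian density and its derivatives, we get, for each fixed $j\geq1$,
\begin{equation}\label{deriv}
|\nabla^ju|\ll t^{-j/2}w(x,t),\qquad |U-\mathbf 1_B(x)|\ll w(x,t).
\end{equation}
By the heat equation, the derivative of $u$ with respect to $A$ in the direction $a$ is $\frac12a\cdot\nabla^2u$.

\begin{lemma}\label{taylor}
Let $(A,R)$ and $(A+a,R+r)$ belong to $\mathcal K$, and let $m\in\R^d$. Put $t=R+\beta$ and $\xi=|m|+|a|+|r|$. Then
\begin{multline*}
U(x+m,A+a,R+r)-U(x,A,R)=m\cdot\nabla U+\tfrac12(m^{\otimes2}+a)\cdot\nabla^2U\\
+\big(\tfrac16m^{\otimes3}+\tfrac12m\otimes a+r\kappa\big)\cdot\nabla^3u+O\big((1+\xi^4)\,t^{-2}w(x,t)\big),
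\end{multline*}
where the derivatives are evaluated at $(x,A,R)$.
\end{lemma}

\begin{proof}
Suppose first that $\xi\le\sqrt t/2$. Along the segment joining the two points, $t$ and $w$ change by bounded factors. By \eqref{deriv}, a derivative of order $j\geq0$ in $x$ and $j'\geq0$ in $(A,R)$, with $j+j'\geq1$, is
\[
O(t^{-j/2-j'}w)\ \text{ for }u,\qquad O(t^{-1/2-j/2-j'}w)\ \text{ for }U-u.
\]
Apply Taylor's formula with a remainder of order four. Keep the terms with $j+2j'\le3$ for $u$, and those with $j+2j'\le2$ for $U-u$. These are exactly the displayed terms, and all the others are $O((1+\xi^4)t^{-2}w)$.

Suppose now that $\zeta=\xi/\sqrt t>1/2$. The displayed terms are $O(\zeta^3w(x,t))$. Since $t+r\le(1+\zeta)t$, we have
\[
w(x+m,t+r)\le(1+\zeta)^3w(x,t).
\]
If $\mathbf 1_B(x+m)\ne\mathbf 1_B(x)$, then $\dist(x,\partial B)\le|m|$, so that $1\le(1+\zeta)^2w(x,t)$. By \eqref{deriv}, the left-hand side is therefore also $O(\zeta^3w(x,t))$. Finally, $\zeta^3\le2\xi^4t^{-2}$.
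\end{proof}

The next lemma bounds the time spent near $\partial B$ in terms of the unknown distance $\delta$.

\begin{lemma}\label{occupation}
For $t\ge r\ge1$,
\[
\E\sum_{i<\tau}\mathbf 1_{\{\rho_i\le r\}}\,w(M_i,t)\ll r\big(\delta+\sqrt{t/n}\,\big).
\]
\end{lemma}

\begin{proof}
Let $y>0$, and let $\sigma$ be the first $i<\tau$ with $\rho_i\le r$ and $\dist(M_i,\partial B)\le y$. Work on the event that $\sigma$ exists. By \eqref{B0}, the martingale part of $M_\tau-M_\sigma$ has conditional second moment $O(r)$.

For $r'\in\mathcal D$, apply the second inequality of \eqref{B0} at the first time $i\ge\sigma$ with $\rho_i\le r'$. It shows that the conditional expected number of such times before $\tau$ is at most $Lr'$. Hence \eqref{B1} and \eqref{dyadic} give
\[
\E_\sigma\sum_{\sigma\le i<\tau}|\E_i\Delta M_i|\ll\sum_{r'\in\mathcal D}\omega(r')\ll1 .
\]
Thus $|M_\tau-M_\sigma|\le C\sqrt r$ with conditional probability at least $1/2$. By \eqref{shell}, $\sigma$ exists with probability $O(\delta+(y+\sqrt r)/\sqrt n)$. Using \eqref{B0} once more,
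\[
\E\,\#\{i<\tau:\ \rho_i\le r,\ \dist(M_i,\partial B)\le y\}\ll r\Big(\delta+\frac{y+\sqrt r}{\sqrt n}\Big).
\]
Take $y=s\sqrt t$ and integrate against $2(1+s)^{-3}\,ds$ on $(0,\infty)$.
\end{proof}

\section{Proof of Proposition \ref{prop}}

Put $U_i=U(M_i,A_i,R_i)$ and $t_i=R_i+\beta$, so that $t_i\ge\rho_i$. By \eqref{deriv}, the variables $U_i$ are bounded, and
\begin{align*}
U_0&=\PP(\N_{A_0+\beta I}\in B)+O(n^{-1/2}),\\
\E U_\tau&=\PP(M_\tau+\N_{\beta I}\in B)+O(\PP(R_\tau\ne0)).
\end{align*}
For the second line, note that $R_\tau=0$ forces $A_\tau=0$. Since $\E\tau<\infty$, we have
\[
\E U_\tau-U_0=\E\sum_{i<\tau}\E_i\Delta U_i .
\]
Lemma \ref{taylor}, the bounds \eqref{deriv} and the assumptions \eqref{B0}--\eqref{B3} give, on $\{i<\tau\}$,
\begin{align*}
|\E_i\Delta U_i|&\ll w(M_i,t_i)\Big(\frac{\omega(\rho_i)}{\rho_i\,t_i^{1/2}}+\frac{\omega(\rho_i)}{\rho_i^{1/2}\,t_i}+\frac{\omega(\rho_i)}{t_i^{3/2}}+\frac1{t_i^2}\Big)\\
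&\ll w(M_i,t_i)\,\frac{\omega(\rho_i)}{\rho_i\,t_i^{1/2}} .
\end{align*}
Group the indices according to the $r\in\mathcal D$ for which $r/2<\rho_i\le r$. Then $(r+\beta)/4\le t_i\le r+\beta$. By Lemma \ref{occupation} with $t=r+\beta$, and by \eqref{dyadic},
\[
|\E U_\tau-U_0|\ll\sum_{r\in\mathcal D}\frac{\omega(r)}{\sqrt{r+\beta}}\Big(\delta+\sqrt{\frac{r+\beta}n}\,\Big)\ll\frac\delta{\sqrt\beta}+\frac1{\sqrt n}.
\]
Taking the supremum over $B$ and applying Lemma \ref{smoothing}, we find
\[
\delta\le C\beta^{-1/2}\delta+C\sqrt{\beta/n}+C\,\PP(R_\tau\ne0).
\]
The constant $C$ does not depend on $\beta$. Choosing $\beta=\max(1,4C^2)$ completes the proof. \qed

\section{Proof of Theorem \ref{thm1}}

Define a map $\Psi$ on $\R^D$ by
\[
\Psi=\chi\cdot(g,V,\theta)\ \text{ on }\{\ell>0\},\qquad \Psi=\chi\cdot(f,0,0)\ \text{ on }\{\ell\le0\}.
\]
The two formulas agree on $\{\ell=0\}$, so $\Psi$ is Lipschitz. Put
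\[
(M_i,A_i,R_i)=n\Psi(X_i/n)-(ng(x),0,0).
\]
Let $\mathcal T_x=\{\phi_t(x):0\le t\le\theta(x)\}$. Let $\tau'$ be the minimum of $\tau$, $\varsigma$ and the first $i$ with $\dist(X_i/n,\mathcal T_x)>1/\log n$. By Lemma \ref{fluid}, outside an event of probability at most $Cn^{-1/2}+\PP(\varsigma<\tau)$ we have
\[
\tau'=\tau,\qquad R_{\tau'}=0,\qquad M_{\tau'}=n\big(f(X_\tau/n)-g(x)\big).
\]
Moreover $A_0=nV(x)$. So it is enough to check the assumptions of Proposition \ref{prop} for $\tau'$, with a larger value of $L$. The cone condition follows from \eqref{elliptic}, and the fourth moment bound holds because $\Psi$ is Lipschitz. From now on $i<\tau'$ and $y=X_i/n$, so that $R_i=n\theta(y)>0$.

\medskip
\noindent\emph{\textbf{a)} The remaining time.} Put $\Theta_j=n(\chi\theta)(X_j/n)$, so that $\Theta_i=R_i$. The function $\chi\theta$ has bounded second derivatives. Hence (A2) and \eqref{transport} give $\E_i\Delta\Theta_i=-1+O(1/n)$. For a constant $a>0$,
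\[
(\Theta_{i+1}+a)^+-(\Theta_i+a)^+\le\Delta\Theta_i+|\Delta\Theta_i|\,\mathbf 1_{\{|\Delta\Theta_i|>a\}} .
\]
If $a$ is large, the conditional mean of the right-hand side is at most $-1/2$. By optional stopping, $\E_i(\tau'-i)\le2(R_i+a)$. This completes the proof of \eqref{B0}.

\medskip
\noindent\emph{\textbf{b)} The first two moments.} The map $\Psi$ equals $(g,V,\theta)$ on a ball of radius $\theta(y)/C$ around $y$. Therefore
\[
(\Delta M_i,\Delta A_i,\Delta R_i)=D\Psi(y)\Delta X_i+\mathcal E_i,
\]
where $|\mathcal E_i|\ll|\Delta X_i|$ and
\[
|\mathcal E_i|\ll n^{-1}|\Delta X_i|^2+|\Delta X_i|\,\mathbf 1_{\{|\Delta X_i|\ge R_i/C\}} .
\]
The fourth moment bound in (A2) yields
\begin{equation}\label{err}
\E_i\big[|\Delta X_i|^{j-1}|\mathcal E_i|\big]\ll n^{-1}+\rho_i^{\,j-4},\qquad j=1,2,3 .
\end{equation}
Together with (A2) and \eqref{transport}, this gives
\begin{gather*}
\E_i\Delta M_i=O(n^{-1}+\rho_i^{-3}),\qquad \E_i\Delta R_i=-1+O(n^{-1}+\rho_i^{-3}),\\
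\E_i\big[(\Delta M_i)^{\otimes2}+\Delta A_i\big]=Q(y)-Q(y)+O(n^{-1/2}+\rho_i^{-2}).
\end{gather*}
Since $\rho_i\ll n$, conditions \eqref{B1} and \eqref{B2} follow.

\medskip
\noindent\emph{\textbf{c)} The third moment.} Define
\[
\tilde\kappa=\tfrac16(Dg)^{\otimes3}b_3+\tfrac12(Dg\otimes DV)\,b_2 ,
\]
which is Lipschitz on $\mathcal V$. By (A2) and \eqref{err},
\[
\E_i\big[\tfrac16(\Delta M_i)^{\otimes3}+\tfrac12\Delta M_i\otimes\Delta A_i\big]=\tilde\kappa(y)+O\big((\log n)^{-1}+\rho_i^{-1}\big).
\]
Let $y_*=\phi_{\theta(x)}(x)$ be the endpoint of $\mathcal T_x$, and take $\kappa=\tilde\kappa(y_*)$. As $y$ is within $1/\log n$ of $\mathcal T_x$,
\[
|y-y_*|\ll\theta(y)+1/\log n\ll\omega(\rho_i).
\]
Combining this with the estimate of $\E_i\Delta R_i$ gives \eqref{B3}. \qed

\section{Proof of Theorem \ref{thm2}}\label{secmix}

By Chebyshev's inequality, $|X_0/n-z_0|\le\epsilon$ except with probability $O(1/n)$. On this event we apply Theorem \ref{thm1} conditionally on $\F_0$. The conditional law of $\sqrt n(f(X_\tau/n)-g(x_n))$ is then within $C(n^{-1/2}+\PP(\varsigma<\tau|\F_0))$, on convex sets, of the Gaussian law with mean and covariance
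\begin{gather*}
\sqrt n\big(g(X_0/n)-g(x_n)\big)=Dg(x_n)W_n+O(|W_n|^2/\sqrt n),\\
V(X_0/n)=V(x_n)+O(|W_n|/\sqrt n).
\end{gather*}
These covariances are uniformly positive definite. Dropping the two error terms therefore costs $O((|W_n|+|W_n|^2)/\sqrt n)$ in total variation, and this has mean $O(n^{-1/2})$. Finally, the function
\[
h(v)=\PP\big(Dg(x_n)v+\N_{V(x_n)}\in B\big)
\]
has bounded derivatives of orders $1,2,3$, uniformly in $B$. We conclude by \eqref{smooth}. \qed

\section{Proof of Theorem \ref{thmcore}}

Let $G^*(n,m)$ be the multigraph whose $m$ edges are independent uniform ordered pairs of vertices. A loop adds two to the degree. Equivalently, $2m$ labelled half-edges are assigned to independent uniform vertices and then paired uniformly. For a multigraph $G$, write $Y(G)$ for the chosen statistic of its $k$-core. It is nondecreasing in $G$. We begin with the initial state.

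\begin{lemma}\label{balls}
Throw $N$ balls independently and uniformly into $n$ boxes, where $\gamma=N/n$ stays in a compact subset of $(0,\infty)$. Let $d_v$ be the content of box $v$, and put
\[
\varphi(j)=(\mathbf 1_{\{j\ge k\}},\,j\mathbf 1_{\{j<k\}}),\qquad \Xi=\sum_v\varphi(d_v).
\]
Let $P$ be a Poisson variable with mean $\gamma$. Then $\E\Xi=n\E\varphi(P)+O(1)$ and $\mathrm{Cov}(\Xi)=n\Gamma(\gamma)+O(1)$, with $\Gamma$ smooth. Moreover, $(\Xi-\E\Xi)/\sqrt n$ satisfies \eqref{smooth} with its own covariance matrix.
\end{lemma}

\begin{proof}
The function $\varphi$ is constant on $\{j\ge k\}$. The first two claims thus follow by expanding finitely many binomial and trinomial probabilities in powers of $1/n$. One finds $\Gamma(\gamma)=\mathrm{Cov}(\varphi(P))-\gamma^{-1}\mathrm{Cov}(\varphi(P),P)^{\otimes2}$.

For the last claim, reveal the balls one at a time. If ball $j$ falls into box $v$, the Doob martingale of $\Xi$ moves by
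\[
F_j(d'_v)-\frac1n\sum_{v'}F_j(d'_{v'}),
\]
where $d'$ denotes the previous contents and $F_j$ is a deterministic, uniformly bounded function. Moving one earlier ball changes the conditional covariance of this increment by $O(1/n)$. By the Efron--Stein inequality, this covariance is within $O(n^{-1/2})$ of its mean in $L^1$. Now replace the increments one by one, starting with the last, by independent Gaussian vectors with the mean covariances. Each replacement changes $\E h$ by $O(n^{-3/2})$.
\end{proof}

The passage to simple graphs requires a bound that survives the addition of a few fixed edges.

\begin{lemma}\label{planted}
There are, on a neighbourhood of $c$, a $C^2$ function $\mu(\cdot)$ with $\mu(c)=\mu$ and a positive Lipschitz function $\sigma(\cdot)$ with the following property. If $\gamma=2m/n$ is close enough to $c$ and $G_0$ is a fixed multigraph with $r\le m$ edges on the same vertex set, then
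\[
\mathbf K\Big(\frac{Y(G^*(n,m-r)+G_0)-n\mu(\gamma)}{\sigma(\gamma)\sqrt n}\Big)\ll\frac{1+r}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal W$ be a fixed set of at most $2r$ vertices, and condition on the number $I$ of half-edges of $G^*(n,m-r)$ at $\mathcal W$. We may assume that $r+I\le\sqrt n$, since the bounds below are trivial otherwise.

\medskip
\noindent\emph{\textbf{a)} The peeling process.} We use the half-edge version of the peeling process of \cite{PSW}; compare \cite{JL08}. A vertex is \emph{heavy} if it lies outside $\mathcal W$ and has at least $k$ remaining half-edges. Other vertices are \emph{light}, and half-edges are named after their vertices. Let $H$ be the number of heavy vertices, and let $S$ and $\Lambda$ be the numbers of heavy and light half-edges. While $\Lambda>I$, choose a light half-edge outside $\mathcal W$, reveal its partner and remove both. We reveal the vertices of light half-edges, but not those of heavy ones.

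At every step, the heavy half-edges are then assigned to the heavy vertices uniformly, subject to each vertex receiving at least $k$ of them. This holds initially. It is preserved by a step because each new assignment arises from the same number of old ones.

Let $\lambda$ solve $\lambda\psi_{k-1}(\lambda)/\psi_k(\lambda)=S/H$. Let $Z$ be a sum of $H$ independent Poisson variables with parameter $\lambda$, each conditioned to be at least $k$, so that $\E Z=S$. Counting assignments shows that a given heavy half-edge lies at a vertex of degree larger than $k$ with probability
\[
\frac{\lambda H}{S}\cdot\frac{\PP(Z=S-1)}{\PP(Z=S)} .
\]
For $\lambda$ in a compact subset of $(0,\infty)$, the characteristic function of $Z-S$ on $[-\pi,\pi]$ equals $e^{-\mathrm{Var}(Z)t^2/2}+O(H|t|^3e^{-Ht^2/C})$. Fourier inversion gives
\[
\PP(Z=S)\asymp H^{-1/2},\qquad \PP(Z=S-1)-\PP(Z=S)=O(H^{-3/2}).
\]
Put $p(\lambda)=1-\psi_k(\lambda)/\psi_{k-1}(\lambda)$ and $(h,s,l)=(H,S,\Lambda)/n$. It follows that $(H,S,\Lambda)$ makes the jumps
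\[
(0,0,-2),\qquad v_1=(0,-1,-1),\qquad v_2=(-1,-k,k-2)
\]
with probabilities equal, up to $O(1/n)$, to
\[
\frac l{s+l},\qquad\frac{s(1-p(\lambda))}{s+l},\qquad\frac{s\,p(\lambda)}{s+l}.
\]
Take $X=(H,S,\Lambda,I)$ and $\ell(h,s,l,\iota)=l-\iota$. Take $f=h$ for the vertex count and $f=s/2$ for the edge count. Then (A2) holds with $\varsigma=\infty$, on any open set with compact closure in $\{h>0,\ s>kh,\ s+l>0\}$.

\medskip
\noindent\emph{\textbf{b)} The trajectory.} Put $z_\gamma=(\psi_k(\gamma),\gamma\psi_{k-1}(\gamma),\gamma-\gamma\psi_{k-1}(\gamma),0)$. We have $\psi_k'=\psi_{k-1}-\psi_k$ and $\lambda\psi_{k-1}'=(k-1)(\psi_{k-1}-\psi_k)$. Using these identities, one checks that the solution from $z_c$ is
\[
h=\psi_k(\lambda),\quad s=\lambda\psi_{k-1}(\lambda),\quad l=\lambda^2/c-s,\qquad\text{where }\lambda^2=c(c-2t).
\]
It first reaches $l=0$ at $\lambda=\lambda_*$, where the drift of $l$ is $(k-1)p(\lambda_*)-1$.

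The logarithmic derivative of $\lambda/\psi_{k-1}(\lambda)$ is $(1-(k-1)p(\lambda))/\lambda$, and $p$ is strictly decreasing. If $(k-1)p(\lambda_*)\ge1$, then $\lambda_*$ would minimize $\lambda/\psi_{k-1}(\lambda)$, which contradicts $c>c_k$. This proves (A1).

At the endpoint, both $v_1$ and $v_2$ have positive probability. By \eqref{Dg}, $Q$ could vanish there only if $(Df\,v_1,Df\,v_2)$ were proportional to $(-1,k-2)$. This pair is $(0,-1)$ or $(-1/2,-k/2)$, so (A3) holds.

By Lemma \ref{balls}, Theorem \ref{thm2} applies with $x_n=\E X_0/n$. Both $x_n-z_\gamma$ and the difference between $\Gamma_n$ and a fixed smooth function of $\gamma$ are $O((1+r+I)/n)$. Hence, with $\mu(\gamma)=g(z_\gamma)$ and a positive Lipschitz function $\sigma(\gamma)$,
\begin{equation}\label{chain}
\mathbf K\Big(\frac{nf(X_\tau/n)-n\mu(\gamma)}{\sigma(\gamma)\sqrt n}\Big)\ll\frac{1+r+I}{\sqrt n},
\end{equation}
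conditionally on $I$.

\medskip
\noindent\emph{\textbf{c)} Comparison with the core.} Write $Y=Y(G^*(n,m-r)+G_0)$. If $\mathcal W$ is empty, the process stops at the core of $G^*(n,m-r)$, so that $Y\ge nf(X_\tau/n)$.

Now let $\mathcal W$ be the set of endpoints of the edges of $G_0$. Each removed edge meets a vertex outside $\mathcal W$ whose current degree is less than $k$. By induction, no edge of the core of $G^*(n,m-r)+G_0$ is removed. Hence $Y\le nf(X_\tau/n)+2r+I$.

We apply \eqref{chain} to these two choices of $\mathcal W$ and average over $I$, using $\E I\ll r$. This bounds the distribution function of $Y$ from both sides.
\end{proof}

We now pass to simple graphs. Let $e_1,\dots,e_m$ be the edges of $G^*(n,m)$, write $\bar e$ for the reverse of $e$, and put
\[
\xi_j=\mathbf 1_{\{e_j\text{ is a loop}\}}+\sum_{j'<j}\big(\mathbf 1_{\{e_j=e_{j'}\}}+\mathbf 1_{\{e_j=\bar e_{j'}\}}\big).
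\]
If the multigraph is not simple, the first nonzero $\xi_j$ equals $1$. So the event $\mathcal S$ that it is simple satisfies
\[
\mathbf 1_{\mathcal S}=\prod_{j=1}^m(1-\xi_j).
\]
Moreover, $\E[\xi_j|e_1,\dots,e_{j-1}]=q_j:=1/n+2(j-1)/n^2$ is deterministic. In particular, $\PP(\mathcal S)=\prod_j(1-q_j)$ is bounded away from zero. Expanding the product, we get for every event $E$
\begin{equation}\label{signed}
\PP(E\cap\mathcal S)=\sum_{\mathcal J\subset\{1,\dots,m\}}(-1)^{|\mathcal J|}\Big(\prod_{j\in\mathcal J}q_j\Big)\PP_{\mathcal J}(E).
\end{equation}
Under $\PP_{\mathcal J}$, the edges outside $\mathcal J$ are independent and uniform. Each edge in $\mathcal J$ follows an independent random instruction, which makes it a specified loop or a possibly reversed copy of a specified earlier edge.

Condition on the instructions and on the edges outside $\mathcal J$ that are copied. The multigraph is then $G^*(n,m-r)+G_0$ for a fixed $G_0$ with $r\le2|\mathcal J|$ edges. Take $E=\{Y\le n\mu(\gamma)+y\sigma(\gamma)\sqrt n\}$. By \eqref{signed} and Lemma \ref{planted},
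\[
|\PP(E\cap\mathcal S)-\Phi(y)\PP(\mathcal S)|\ll\frac1{\sqrt n}\sum_{\mathcal J}2^{|\mathcal J|}\prod_{j\in\mathcal J}q_j=\frac1{\sqrt n}\prod_j(1+2q_j)\ll\frac1{\sqrt n}.
\]
Given $\mathcal S$, the graph is $G(n,m)$. This proves the theorem for $G(n,m)$, uniformly for $\gamma$ near $c$.

For $G(n,c/n)$, condition on the number $m$ of edges. The variable $\sqrt n(2m/n-c)$ satisfies \eqref{smooth} with variance $2c$. The argument of Section \ref{secmix} then gives the result, with $\sigma^2=\sigma(c)^2+2c\mu'(c)^2$. \qed

\section{Proof of Theorem \ref{thmgiant}}

We explore the components one after another, as in \cite{R12}. The state is $X=(U,A,N)$, where $N$ counts the vertices found so far in the current component. When $A=0$, the next step is a \emph{restart}: we activate an untouched vertex and set $N=1$.

\medskip
\noindent\emph{\textbf{a)} Model} [i]. Here $U$ and $A$ count the untouched and the active vertices. When $A>0$, we activate the untouched neighbours of one active vertex and retire that vertex. The jump is $(-\xi,\xi-1,\xi)$, where $\xi$ is binomial with parameters $U$ and $c/n$. Its first three moments are smooth functions of $U/n$ up to $O(1/n)$. The solution from $z_0=(1,0,0)$ has second coordinate $a(t)=1-t-e^{-ct}$. This function has positive slope at $0$, and its first positive zero $T$ is simple.

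\medskip
\noindent\emph{\textbf{b)} Model} [ii]. Take a uniform pairing of the half-edges, conditioned to give a simple graph. Now $U=(U_j)_{j\le J}$ counts the untouched vertices by degree, and $A$ counts the unpaired half-edges at touched vertices. When $A>0$, we reveal the partner of one such half-edge $e$. Suppose that $m=A+\sum_jjU_j\asymp n$. We claim that every unpaired half-edge has probability $(1+O(1/n))/m$ of being the partner, except for the $O(1)$ half-edges that would create a loop or a double edge.

This is a switching argument. First, any given unrevealed pair is present with probability $O(1/n)$. Indeed, it can be switched with $m/2-O(1)$ other pairs without losing simplicity, and the result determines the switching.

Next, let $e_1,e_2$ be admissible partners of $e$. By symmetry we may assume that they lie at distinct vertices $v_1,v_2$. Suppose that $e$ is paired with $e_1$, and let $e_3$ be the partner of $e_2$. Replace these two pairs by $\{e,e_2\}$ and $\{e_1,e_3\}$. This map is injective. It preserves simplicity unless $v_2$ is joined to the vertex of $e$ by an unrevealed edge, or $e_3$ lies at $v_1$ or at a neighbour of $v_1$. Reveal the $O(1)$ relevant partners one at a time. The first bound then shows that these events have conditional probability $O(1/n)$. The claim follows by exchanging the roles of $e_1$ and $e_2$.

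Thus, with probability $jU_j/m+O(1/n)$, the count $U_j$ drops by one, $A$ changes by $j-2$ and $N$ increases by one. Otherwise $A$ drops by two. Put $\bar d=\sum_jjp_j$. The solution from $z_0=((p_j)_j,0,0)$ is
\[
u_j=p_jq^j,\qquad a=\bar dq^2-\sum_jjp_jq^j,\qquad\text{where }\bar dq^2=\bar d-2t .
\]
As a function of $q$, the ratio $a/q$ is strictly concave. It is negative at $q=0$ and vanishes with negative slope at $q=1$. So again $a(t)$ has positive slope at $t=0$ and a simple first positive zero $T$, at which $q>0$.

\medskip
\noindent\emph{\textbf{c)} The first steps.} In both models the drift of $A$ is bounded below by a positive constant near $z_0$. Chernoff's bound gives $t_0>0$ such that $\PP(A_i=0)\ll e^{-i/C}$ for $i\le t_0n$. Hence the last time $\nu\le t_0n$ with $A_\nu=0$ has exponential tails.

Put $i_0=\lfloor n^{1/4}\rfloor$ and $x_n=z(i_0/n)$. Before time $i_0$, the restarts change $X$ by $O(1+\nu)$ in total. The drifts of the other steps differ from $b(z_0)$ by a total of $O(1+i_0^2/n)$ in $L^2$. The martingale part has variance $O(i_0)$. Therefore $W_n=\sqrt n(X_{i_0}/n-x_n)$ satisfies
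\[
|\E W_n|+\E|W_n|^2\ll n^{-1/2},
\]
which gives \eqref{smooth} with $\Gamma_n=0$.

\medskip
\noindent\emph{\textbf{d)} Conclusion.} We apply Theorem \ref{thm2} to the process started at time $i_0$, with $f$ the last coordinate. Let $\varsigma$ be the first time $i\ge i_0$ with $A_i=0$. Take $\ell=a+\ell_0$, where $\ell_0\ge0$ is smooth, positive at $z_0$, and supported so close to $z_0$ that $\ell_0(X_i/n)>0$ forces $i\le t_0n$. Then (A1) and (A2) hold, and
\[
\PP(\varsigma<\tau)\le\PP(\nu\ge i_0)\ll n^{-1/2}.
\]
By \eqref{Dg}, at the endpoint $Dg\,\Delta X=\Delta N+\alpha\Delta A$ for some $\alpha>0$. This equals $\xi+\alpha(\xi-1)$ in model [i] and $1+\alpha(j-2)$ in model [ii]. Neither is almost surely zero, since in model [ii] some degree $j\ge3$ occurs. So (A3) holds.

Since $g(x_n)=g(z_0)$ and $V(x_n)=V(z_0)+O(i_0/n)$, we obtain the stated bound for $N_\tau$, with $\mu=g(z_0)$ and $\sigma^2=V(z_0)$.

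It remains to show that $N_\tau=Y_n$ except with probability $O(n^{-1/2})$. The components found earlier have $O(i_0)$ vertices in total. By Lemma \ref{fluid}, $X_\tau/n$ lies in any given neighbourhood of $z(T)$ except with probability $O(n^{-1/2})$. Near $z(T)$ the drift of $A$ is bounded above by a negative constant. So, for small $\eta'>0$, the exploration from any given untouched vertex ends within $\eta'n$ steps, except with probability $O(e^{-n/C})$. A union bound over the vertices shows that all other components have fewer than $\mu n/2$ vertices. \qed

\section{Proof of Theorem \ref{thmkurtz}}

Choose a small bounded neighbourhood of $z([0,T])$ and set the rates to zero outside it. Choose a constant $\lambda>\sup\sum_v\beta_v$. The modified process at time $T$ has the law of $\tilde Z_P$. Here $P$ is a Poisson variable with mean $\lambda nT$, and $\tilde Z$ is an independent discrete chain which jumps by $v$ with probability $\beta_v(\tilde Z/n)/\lambda$ and otherwise stays still.

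Put $X_i=(\tilde Z_i,P-i)$. Let $\ell$ be the last coordinate and $f$ the vector of the first $d$ coordinates. Then $\tau=P$, and (A1) and (A2) hold with $z_0=(z(0),\lambda T)$ and $\varsigma=\infty$. By \eqref{Dg}, the matrix $Q$ at the endpoint is the covariance of one step of $\tilde Z$. This step takes the value $0$ and each value of a spanning set with positive probability, so (A3) holds.

The normalized Poisson variable satisfies \eqref{smooth}, with a variance that does not depend on $n$. Theorem \ref{thm2} with $x_n=z_0$ therefore gives the bound for the modified process, with a covariance that does not depend on $n$. By Lemma \ref{fluid}, the modified and original processes agree on $[0,T]$ except with probability $O(n^{-1/2})$. By uniqueness of the limit law, the covariance is the one found by Kurtz. \qed

\end{document}
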